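\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tphi}{\tilde\phi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Strong half-space theorems]{Strong half-space theorems and the maximum principle at infinity for $M$-parabolic minimal hypersurfaces}
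\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding proved that if $P$ is $M$-parabolic, then a proper minimal hypersurface of $P\times\R$ which misses a slice is a slice. We show that the slice can be replaced by any properly immersed $M$-parabolic minimal hypersurface, over an arbitrary complete base. This follows from a maximum principle at infinity for properly immersed minimal hypersurfaces with compact boundary. The principle holds along any Killing field, with a weighted capacity, and along any parallel distribution of nonnegative Ricci curvature. It also gives Frankel's theorem for two properly immersed minimal hypersurfaces, one of which is $M$-parabolic. We need no graphicality, embeddedness, stability, bounded geometry or restriction on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Si$ be a complete Riemannian manifold of dimension $n\ge2$, with compact and possibly empty boundary. For a compact set $K\subset\Si$ and a continuous weight $\Theta\ge0$, put
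\begin{equation}\label{cap}
\mathrm{cap}^\Theta(K)=\inf\left\{\int_\Si\left(\sqrt{1+\Theta^2|D\phi|^2}-1\right)\ \Big|\ \phi\in C_c^\infty(\Si),\ 0\le\phi\le1,\ \phi|_K=1\right\}.
\end{equation}
For $\Theta\equiv1$ this is the capacity introduced by Ding \cite{D}, and $\Si$ is called \emph{$M$-parabolic} if it vanishes for every $K$ (see Theorem 1.1 of \cite{D} for equivalent conditions). Parabolic manifolds are $M$-parabolic, and the converse is false \cite{D}.

Hoffman--Meeks \cite{HM} proved that planes are the only connected proper minimal surfaces in a half-space of $\R^3$. The analogous statement in $P\times\R$ was obtained by Rosenberg--Schulze--Spruck \cite{RSS} for parabolic $P$ of bounded curvature, and by Colombo--Magliaro--Mari--Rigoli \cite{CMMR} for parabolic $P$ with a lower Ricci bound. Theorem 1.2 of \cite{D} gives it for every $M$-parabolic $P$. See \cite{CM1} for nonsmooth spaces. All these results describe the minimal hypersurfaces which miss a slice. We show that only the intrinsic $M$-parabolicity of the slice matters.

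\begin{theorem}\label{product}
Let $Q$ be any complete Riemannian manifold. Let $\Si$ and $S$ be disjoint, connected, properly immersed minimal hypersurfaces without boundary in $Q\times\R$, and suppose that some vertical line meets both. If $\Si$ is $M$-parabolic in its induced metric, then $S$ is a vertical translate of $\Si$.
\end{theorem}

Ding's theorem is the case $\Si=Q\times\{0\}$. In Theorem \ref{product}, $\Si$ may be unstable, one-sided or self-intersecting, so its translates need not foliate anything.

We deduce Theorem \ref{product} from a more general result. Let $N$ be a complete connected manifold of dimension $n+1$, without boundary, with one of the following structures.
\begin{itemize}
\item[(K)] A Killing field $X$, with flow $\Phi^X_t$. We put $\Pi=X\otimes X$, $\Theta=|X|$ and $d_\Pi(x,y)=\inf\{|t|\mid\Phi^X_t(x)=y\}$.
\item[(R)] A parallel subbundle $\mathcal V\subset TN$ such that $\Ric(V,V)\ge0$ for all $V\in\mathcal V$. We let $\Pi$ be the orthogonal projection onto $\mathcal V$, put $\Theta=1$, and let $d_\Pi(x,y)$ be the infimum of the lengths of curves from $x$ to $y$ tangent to $\mathcal V$.
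\end{itemize}
The distance $d_\Pi$ between two sets is the infimum over pairs of points, and $\inf\emptyset=\infty$. In $Q\times\R$ both structures include the vertical distance. If $\Ric\ge0$, the choice $\mathcal V=TN$ gives the Riemannian distance.

\begin{theorem}[Maximum principle at infinity]\label{main}
Let $N$ satisfy {\rm(K)} or {\rm(R)}. Let $\Si$ and $S$ be disjoint, properly immersed minimal hypersurfaces in $N$ with compact, possibly empty, boundaries. Suppose that $\Si$ is connected and $\mathrm{cap}^\Theta(K)=0$ for every compact $K\subset\Si$.
\begin{enumerate}
\item If $\p\Si\ne\emptyset$, then $d_\Pi(\Si,S)=\min\{d_\Pi(\p\Si,S),\,d_\Pi(\Si,\p S)\}$.
\item If $\p\Si=\p S=\emptyset$, then $d_\Pi(\cdot,S)$ is constant, possibly infinite, on $\Si$.
\end{enumerate}
\end{theorem}

In case (R) the hypothesis on $\Si$ is $M$-parabolicity. In case (K) it follows from $M$-parabolicity whenever $X$ is bounded along $\Si$. Part (1) localizes the half-space theorem to a single end: two disjoint proper minimal ends in $Q\times\R$ have positive vertical distance if one of them is $M$-parabolic. Part (2) has the following two consequences, the first of which contains Theorem \ref{product}.

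\begin{corollary}\label{killing}
In case {\rm(K)} of Theorem \ref{main}, suppose that $\p\Si=\p S=\emptyset$, that $S$ is connected, and that some orbit of $X$ meets both $\Si$ and $S$. Then $S=\Phi^X_t(\Si)$ for some $t$.
\end{corollary}

\begin{corollary}\label{frankel}
Let $N$ be complete with $\Ric\ge0$. Let $\Si$ and $S$ be disjoint, connected, properly immersed minimal hypersurfaces without boundary. If $\Si$ is $M$-parabolic, then both are totally geodesic, and together they bound a domain isometric to a product $\Gamma\times(0,\ell)$ with $\Gamma$ complete.
\end{corollary}

Let us compare with earlier work. In $\R^3$ the maximum principle at infinity goes back to Langevin--Rosenberg \cite{LR} and Meeks--Rosenberg \cite{MR}. In $\R^{n+1}$, Colding--Minicozzi \cite{CoM} recently showed that a power of the distance to one minimal hypersurface is superharmonic on another. Mazet \cite{Ma} proved a general half-space theorem for parabolic surfaces having a tubular neighborhood of controlled geometry. Espinar--Rosenberg \cite{ER} extended it to two-sided embedded hypersurfaces in manifolds of bounded geometry and dimension at most $7$. Menezes \cite{Me} treated ideal Scherk graphs. For compact $\Si$, Corollary \ref{frankel} goes back to Frankel \cite{F} and Kasue \cite{K}. Cucinotta--Mondino \cite{CM2} obtained a splitting theorem from a parabolic boundary component which is also convex and has nonnegative intrinsic Ricci curvature.

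The hypothesis on the capacity cannot be dropped, because a catenoid in $\R^{n+1}$, $n\ge3$, lies in a slab; see also Remark \ref{sharp}. Properness of $S$ cannot be dropped either \cite{JX}. We do not know whether properness of $\Si$, or compactness of the boundaries, is needed.

The proof does not use barriers which are small graphs over $\Si$, since we have no uniform control of a neighborhood of $\Si$. Instead we solve a prescribed mean curvature equation for an increasing family of functions $v_\la$ on the ambient space. The level sets of $v_\la$ enclose large pieces of $\Si$ and cannot cross $S$. In \S3 we show that they advance with almost unit speed, up to an error created where they are attached to $\Si$. In \S4 we estimate this error by the capacity \eqref{cap}. In \S5 we show that they would be driven through $S$ if Theorem \ref{main} failed. The corollaries are proved in \S6.

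Several devices are classical: the approximation of level sets by steep graphs \cite{ES}, the Jenkins--Serrin barrier \cite{JS}, the bounded penalization of Lewy--Stampacchia \cite{LS}, and the Caccioppoli inequality for a quotient of solutions of a linearized equation \cite{BCN}.

\textbf{Notation.} Properness always refers to the map into the whole ambient manifold. We identify an immersed hypersurface with its image when speaking of distances and intersections. A \emph{sheet} is the image of a small embedded disc. We write $a_\pm=\max\{\pm a,0\}$ and omit volume elements. For $\ep\in(0,1]$ and a function $v$, set
$$W=\sqrt{\ep^2+|Dv|^2},\qquad Y=\frac{Dv}{W},\qquad A=\frac{I-Y\otimes Y}{W},\qquad \M v=\dv Y=\mathrm{tr}(A\,D^2v).$$
Thus $\M(-v)=-\M v$, and $\M v\le\M v'$ at a local maximum of $v-v'$. The linearization of $\M$ at $v$ is $\cL=\dv(AD\,\cdot)$.

\section{The distance $d_\Pi$}

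Put $|p|_\Pi=\lan\Pi p,p\ran^{1/2}$, so that $|p|_\Pi\le\Theta|p|$. A vector $V$ is \emph{subunit} if $\lan V,p\ran\le|p|_\Pi$ for all $p$. This means that $V=aX$ with $|a|\le1$ in case (K), and that $V\in\mathcal V$ with $|V|\le1$ in case (R). A Lipschitz curve is subunit if its velocity is subunit almost everywhere. Then $d_\Pi(x,y)$ is the least time needed to join $x$ to $y$ by a subunit curve. A time-minimizing curve is a smooth embedded arc. It is an integral curve of $\pm X$ in case (K), and a minimizing geodesic of a leaf of $\mathcal V$ in case (R).

\begin{lemma}\label{dist}
Let $K\subset N$ be compact and $C\subset N$ closed. If $d_\Pi(K,C)$ is finite, it is attained by a subunit curve. The function $d_\Pi(\cdot,C)$ is lower semicontinuous. If $0\le T<d_\Pi(K,C)$, there is a smooth function $r$ on $N$, with compact sublevel sets, such that
$$|Dr|_\Pi\le1,\qquad r<0\ \text{ on }K,\qquad r>T\ \text{ on }C.$$
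\end{lemma}

\begin{proof}
Let $g_j$ be the Riemannian metric whose dual norm is $(|p|_\Pi^2+j^{-1}|p|^2)^{1/2}$, and let $d_j$ be its distance. Then $d_j\le d_{j+1}\le d_\Pi$. Each $g_j$ is complete. This is clear in case (R). In case (K), a curve of $g_j$-speed at most $1$ has velocity $aX+V$ with $|a|,|V|\le1$. Hence it has the form $\Phi^X_{\int_0^ta}(c(t))$ with $|c'|\le1$, and it stays in a compact set for finite time.

If $d_j(K,C)\le T$ for all $j$, the Arzel\`a--Ascoli theorem gives a curve on $[0,T]$ from $K$ to $C$ whose $g_j$-speed is at most $1$ for every $j$. Such a curve is subunit. So $d_j(K,C)\uparrow d_\Pi(K,C)$, and the first two assertions follow.

For the last one, suppose $K\neq\emptyset$ and fix $j$ with $d_j(K,C)>T$. By Greene--Wu \cite{GW}, for every $a>0$ there is a smooth $(1+a)$-Lipschitz function $r'$ on $(N,g_j)$ with $|r'-d_j(K,\cdot)|<a$. Take $r=(r'-a)/(1+a)$ with $a$ small. If $K=\emptyset$, add a large constant to the function obtained from a point.
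\end{proof}

\section{Monotone families of graphs}

\begin{lemma}\label{bochner}
Let $v$ be smooth on an open subset of $N$, and let $a>0$. Put $h=(a^2+|Dv|_\Pi^2)^{1/2}$ and $e=\Pi Dv/h$. Then $e$ is subunit and $\cL h\ge e(\M v)$.
\end{lemma}

\begin{proof}
The first claim is the Cauchy--Schwarz inequality. In case (K), $\cL(Xv)=X(\M v)$ because $\M$ commutes with isometries. As $h$ is a convex function of $Xv$, we get $\cL h\ge h^{-1}(Xv)\,\cL(Xv)=e(\M v)$.

In case (R), let $H=D^2v$. Since $\Pi$ is parallel, we have $Dh=He$, $DY=AH$ and $De=BH$, where $B=h^{-1}(\Pi-e\otimes e)\ge0$. Hence $ADh=D_eY$ and
\begin{equation}\label{boch}
\cL h=\dv(D_eY)=e(\M v)+\mathrm{tr}(AHBH)+\Ric(e,Y).
\end{equation}
The trace equals $|B^{1/2}HA^{1/2}|^2\ge0$. Moreover $\Ric(\mathcal V,\mathcal V^\perp)=0$, so $\Ric(e,Y)=hW^{-1}\Ric(e,e)\ge0$.
\end{proof}

\begin{lemma}\label{exist}
Let $\hat N$ be a closed Riemannian manifold. Let $b(\la,x,z)$ be smooth on $[0,L]\times\hat N\times\R$, with $b_z\ge\alpha>0$ and $b(\la,x,0)\le0\le b(\la,x,1)$. Then
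\begin{equation}\label{eq}
\M v=b(\la,x,v)
\end{equation}
has a unique solution $v=v_\la$. It is smooth in $(\la,x)$, and $0\le v\le1$. If $b_\la\le0$ for $0\le z\le1$, then $\p_\la v\ge0$.
\end{lemma}

\begin{proof}
We use the continuity method with right hand side $tb+(1-t)\alpha z$, starting from $v=0$. The maximum principle gives uniqueness and $0\le v\le1$, and the linearized operator is invertible. The identity \eqref{boch} with $\Pi=I$ and $a=\ep$ holds on any manifold. At a maximum point of $W$ it gives $0\ge\cL W\ge\alpha|Dv|^2/W-C$. So $|Dv|$ is bounded and the equation is uniformly elliptic. The H\"older estimate for the gradient and the Schauder estimates \cite[Chapters 13 and 6]{GT} now give existence. Smoothness in $\la$ follows from the implicit function theorem. The last claim follows from $(\cL-b_z)\p_\la v=b_\la$ and the maximum principle.
\end{proof}

The next estimate says that if the prescribed curvature advances with at least unit speed, then so do the level sets. Here $D_xb$ is the gradient of $b$ with $\la,z$ fixed, and all derivatives of $b$ are evaluated at $z=v$.

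\begin{proposition}\label{speed}
Let $v_\la$ be a smooth family of solutions of \eqref{eq} on an open set $N_0\subset N$, with $w=\p_\la v\ge0$ and $q=-b_\la\ge0$. Fix $\la$. Let $\zeta$ be a Lipschitz function with compact support in $N_0$ and $0\le\zeta\le1$. Suppose that $|D_xb|_\Pi\le q+F$ on $\{\zeta>0\}$, where $F\ge0$. Then for every $\beta\in(0,1)$,
\begin{equation}\label{speedest}
4(1-\beta)\int\zeta^2q\,\big(\beta|Dv|_\Pi-w\big)_+\le\int|Dv|_\Pi^2\lan AD\zeta,D\zeta\ran+\int Fw.
\end{equation}
\end{proposition}

\begin{proof}
We have $\cL w=b_zw-q$. On $\{\zeta>0\}$, Lemma \ref{bochner} gives
$$\cL h\ge\lan D_xb,e\ran+b_z(h-a^2/h)\ge b_zh-q-F-a|b_z|.$$
Hence $u=w/h$ satisfies there
$$\dv(h^2ADu)=h\cL w-w\cL h\le-qh(1-u)+(F+a|b_z|)w.$$
Multiplying by $\zeta^2(1-u)_+\le1$ and integrating by parts, we obtain
\begin{align*}
&\int\zeta^2qh(1-u)_+^2-\int_{\spt\zeta}(F+a|b_z|)w\\
&\qquad\le\int_{\{u<1\}}h^2\Big(2\zeta(1-u)\lan AD\zeta,Du\ran-\zeta^2\lan ADu,Du\ran\Big)\le\int h^2\lan AD\zeta,D\zeta\ran.
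\end{align*}
Now use $(1-u)_+^2\ge4(1-\beta)(\beta-u)_+$ and let $a\to0$.
\end{proof}

\section{Obstacles associated with the capacity}

Let $\Si$ be an immersed minimal hypersurface in $N$. We write the points of its normal bundle as $(x,t)$, and let $E(x,t)$ be the normal exponential map. If $\Si$ is one-sided, $t$ is defined locally up to sign, which does not affect what follows. Over a compact subset of $\Si\setminus\p\Si$, the map $E$ is a local diffeomorphism for small $|t|$. We use it to pull back the metric and $\Pi$. Since $\Si$ is minimal, on such a region
\begin{equation}\label{lap}
\Delta|t|\le C|t|\qquad\text{for }t\ne0.
\end{equation}
Functions on $\Si$ are extended to be independent of $t$.

\begin{lemma}\label{tent}
Let $\Si'\Subset\Si\setminus\p\Si$ be open and $K\subset\Si'$ compact. Let $\phi\in C^\infty(\Si)$ with $0\le\phi\le\frac12$, and let $\ep,\varrho\in(0,1]$. For some arbitrarily small $d_0>0$, there are a smooth function $\Psi$ on the normal bundle and a function $0\le\mu\in C_c^\infty(\cT)$, where $\cT=\{x\in\Si',\ |t|<2d_0\}$, such that
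\begin{enumerate}
\item[(a)] $\Psi\le\phi$ everywhere, $\Psi\le0$ for $|t|\ge d_0$, and $\Psi(x,0)\ge\phi(x)-\frac18$;
\item[(b)] $\M\Psi\ge-\mu$ on $\mathcal K=\{x\in K,\ |t|\le d_0\}$;
\item[(c)] with $\omega=(\ep^2+|D\phi|^2)^{1/2}$ computed on $\Si$,
$$\int_{\cT}\big(|D\Psi|_\Pi-\varrho\big)_+\,\mu\le\varrho+\frac8\varrho\int_K\left(\sqrt{1+\Theta^2\omega^2}-1\right).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lap} and Lemma \ref{JS}, there are a small $d_0$ and a smooth increasing $\psi$, with $\psi(0)=0$ and $\psi(d_0)=1$, such that $\M(\phi-\psi(|t|))>0$ on $\mathcal K\cap\{t\neq0\}$. For $0<\rho<d_0$, let $a_\rho$ be a smooth even convex function equal to $|t|$ for $|t|\ge\rho$. Put $\Psi=\phi-\psi(a_\rho(t))$. Then (a) holds for small $\rho$, and $(\M\Psi)_-=0$ on $\mathcal K\cap\{|t|\ge\rho\}$.

Below, the constants do not depend on $\rho$. Let $p=(\psi\circ a_\rho)'$. Then $|p|\le C$ and $p'\ge-C$, so $\int_{-\rho}^\rho|p'|\le C$. On $\mathcal K\cap\{|t|\le\rho\}$ we have $D^2\Psi=-p'\,dt^2+O(1)$, and the metric differs from the product metric by $O(\rho)$. Therefore
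$$(\M\Psi)_-\le\frac{\omega^2p'}{(\omega^2+p^2)^{3/2}}+C(1+\rho|p'|),\qquad|D\Psi|_\Pi\le\Theta(x)\sqrt{\omega^2+p^2}+C\rho .$$
Integrating in $t$ and substituting $p=\omega\tan\theta$, we get
$$\int_{\mathcal K}\big(|D\Psi|_\Pi-\varrho\big)_+(\M\Psi)_-\le\int_K\int_{-\pi/2}^{\pi/2}(\Theta\omega-\varrho\cos\theta)_+\,d\theta+C\rho .$$
For $c\ge0$, the set where $\varrho\cos\theta<c$ has measure at most $\pi\min\{1,c/\varrho\}$. Hence
$$\int_{-\pi/2}^{\pi/2}(c-\varrho\cos\theta)_+\,d\theta\le\frac\pi\varrho\min\{c,c^2\}\le\frac8\varrho\left(\sqrt{1+c^2}-1\right).$$
Fix $\rho$ with $C\rho<\varrho/2$. The function equal to $(\M\Psi)_-$ on $\mathcal K$ and to $0$ elsewhere is upper semicontinuous with compact support in $\cT$. So it has majorants $\mu\in C_c^\infty(\cT)$ arbitrarily close to it in $L^1$. This gives (b) and (c).
\end{proof}

\section{The maximum principle at infinity}

\begin{proof}[Proof of Theorem \ref{main}(1)]
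Suppose that the equality fails. Then there is a finite $T$ with
$$d_\Pi(\Si,S)<T<\min\{d_\Pi(\p\Si,S),\,d_\Pi(\Si,\p S)\}.$$
Take a point of $S$ at $d_\Pi$-distance less than $T$ from $\Si$, and a time-minimizing curve from $\Si$ to this point. Stop the curve when it first meets $S$. We get a smooth embedded subunit arc $\gamma:[0,\ell]\to N$ from a point $x_1\in\Si$ to a point $y\in S$, such that
$$0<\ell=d_\Pi(y,\Si)<T,\qquad\gamma([0,\ell))\cap S=\emptyset .$$
By the choice of $T$, $x_1\notin\p\Si$ and $y\notin\p S$. Lemma \ref{dist} gives functions $r_1,r_2$ with
$$r_1<0\text{ on }\p\Si,\quad r_1>T\text{ on }S,\qquad r_2<0\text{ on }\p S,\quad r_2>T\text{ on }\Si.$$
Choose compact neighborhoods in $N$,
$$G_1\subset\{r_1<0,\ r_2>T\}\ \text{ of }\p\Si,\qquad G_2\subset\{r_2<0,\ r_1>T\}\ \text{ of }\p S.$$
Let $O\Subset\Si$ be an open neighborhood of $\p\Si$ whose closure is mapped into the interior of $G_1$.

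\medskip
\emph{Step 1. Data which do not depend on the test function.}
Let $\Om\Subset\Si\setminus\p\Si$ be a smooth connected domain which contains $x_1$ and meets $O$. Let $C_1>0$ be a constant for \eqref{lap} over $\overline\Om$. Solve $(\Delta_\Si-C_1)\vartheta_1=-g$ and $(\Delta_\Si-C_1)\vartheta_2=1$ in $\Om$ with zero boundary values, where $0\le g\in C_c^\infty(\Om\cap O)$ and $g\not\equiv0$. By Hopf's lemma, $\vartheta=j\vartheta_1+\vartheta_2$ is positive in $\Om$ for large $j$. It satisfies $\Delta_\Si\vartheta-C_1\vartheta=1$ on $\overline\Om\setminus O$. For $\tau>0$ put
$$\xi=\tau\vartheta-|t|,\qquad\mathcal B=\{(x,t)\mid x\in\overline\Om,\ \xi\ge0\}.$$
On $\mathcal B\cap\{t\ne0\}$ we have $\Delta\xi\ge\tau(\Delta_\Si\vartheta-C_1\vartheta)-O(\tau^2)$, $|D\xi|^2=1+O(\tau^2)$ and $D^2\xi(D\xi,D\xi)=O(\tau^2)$. So we can fix $\tau\in(0,1)$ so small that, for all $\ep\in(0,1]$,
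\begin{equation}\label{lens}
\M\xi\ge\tau/2\qquad\text{on }\mathcal B\cap\{t\ne0,\ x\notin O\}.
\end{equation}
We also require that $\xi\le\frac14$, that $E(\mathcal B)$ misses $S\cup\{r_2\le T\}$, and that $E$ maps the part of $\mathcal B$ over $O$ into $G_1$.

Put $s=\tau\vartheta(x_1)/4$. Then $O_1=E(\{\xi>3s\})$ is an open neighborhood of $\gamma(0)$ in $N$. Fix $t_0\in(0,\ell)$ with $\gamma(t_0)\in O_1$, and set
$$L=\ell-\frac{t_0}2,\qquad\beta=\frac{\ell-t_0}{L}\in(0,1),\qquad c(\la)=\gamma(t_0+\beta\la)\quad(0\le\la\le L).$$
Since $L<d_\Pi(y,\Si)$, Lemma \ref{dist} gives a function $r_3$ with $r_3(y)<0$ and $r_3>L$ on $\Si$. As $|Dr_3|_\Pi\le1$, we have $r_3(c(\la))<\beta(L-\la)\le L-\la$.

Extend $\gamma'$ to a smooth compactly supported subunit field $Z$, and let $\Phi_\la$ be the flow of $\beta Z$. There is a ball $U\Subset O_1$ such that, for every $x\in\overline U$,
\begin{equation}\label{flow}
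r_3(\Phi_\la x)<L-\la\ \text{ for all }\la\in[0,L],\qquad\Phi_\la x\in S\ \text{ for some }\la\in[0,L].
\end{equation}
Indeed, a sheet of $S$ divides a small ball $B$ about $y$ into two components. Take $\la_1<L$ with $c([\la_1,L])\subset B$. Then $c(\la_1)$ lies in one component. Take $y'$ in the other component, close to $y$, and let $U$ be a small ball about $\Phi_{-L}(y')$. The flow lines from $\overline U$ stay close to $c$, and they cross the sheet between the times $\la_1$ and $L$.

Let $k(t)=e^{-1/t}$ for $t>0$ and $k(t)=0$ for $t\le0$. For $\la\in[0,L]$ define the compactly supported functions
$$f^+_\la=\Lambda k(\la-r_1),\qquad f^-_\la=\Lambda k(T-\la-r_2)+\frac\tau8k(L-\la-r_3).$$
They satisfy
\begin{equation}\label{forces}
\pm\p_\la f^\pm_\la\ge|Df^\pm_\la|_\Pi,\qquad\spt f^+_\la\cap S=\emptyset,\qquad\spt f^-_\la\cap\Si=\emptyset .
\end{equation}
Choose open sets $G_1\subset G_1'\Subset\{r_1<0,\,r_2>T\}$ and $G_2\subset G_2'\Subset\{r_2<0,\,r_1>T\}$. With the constants of Lemma \ref{ball}, fix $\Lambda$ so large that for all $\la\in[0,L]$
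\begin{equation}\label{Lambda}
\tfrac12f^+_\la>C(G_1,G_1')+1\ \text{ on }G_1',\qquad sf^-_\la>C(G_2,G_2')\ \text{ on }G_2' .
\end{equation}
By \eqref{flow} there is $c_1>0$ with $-\p_\la f^-_\la\ge c_1$ on $\Phi_\la(U)$ for all $\la\in[0,L]$. Let $c_2>0$ be a lower bound for the Jacobians of these $\Phi_\la$ on $U$. Put $C_0=1+\int_N(f^+_L+f^-_0)$, and fix $\varrho\in(0,1)$ with
\begin{equation}\label{rho}
(C_0+12)\varrho<(1-\beta)\,c_1c_2\,s^4\vol(U).
\end{equation}

\medskip
\emph{Step 2. The equation.}
Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We make the following choices in order.

(i) By hypothesis there is $\phi\in C_c^\infty(\Si)$ with $0\le\phi\le\frac12$, $\phi=\frac12$ on $\overline\Om\cup\overline O$, and $\int_\Si(\sqrt{1+\Theta^2|D\phi|^2}-1)<\varrho^2$. Let $\tphi\in C_c^\infty(N)$ take values in $[0,1]$, be equal to $1$ near the image of $\spt\phi$, and have support disjoint from $S\cup\spt f^-_0$. Fix $\alpha\in(0,\tau/8]$ with $\alpha\int|D\tphi|_\Pi\le\varrho$. Put
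$$C_2=\int_N\big(|D\tphi|+f_L^+\big),\qquad K_1=\{r_1\le T\}\cup E(\mathcal B)\cup\spt\tphi .$$
The set $K_1$ is compact and disjoint from $S$.

(ii) Let $\eta=\min\{1,\frac{\alpha s^2}{16C_2}\dist(\cdot,K_1)\}$. Take $R$ so large that $\{r_1<R\}$ contains $\{\eta<1\}$, $\spt f_0^-$ and the sets $\Phi_\la(\overline U)$, $0\le\la\le L$. Embed $N_0=\{r_1<R+T+2\}$ isometrically in a closed manifold $\hat N$ of the same dimension, by doubling a larger smooth domain. Extend $f^\pm$ and $\tphi$ to $\hat N$ by $0$, and $\eta$ by $1$. Let
$$f^\infty_\la=\Lambda'\chi(r_1-R-\la)\ \text{ on }N_0,\qquad f^\infty_\la=\Lambda'\ \text{ on }\hat N\setminus N_0 .$$
Then $-\p_\la f^\infty_\la\ge|Df^\infty_\la|_\Pi$ on $N_0$. Since $L<T$, we have $f^\infty_\la=\Lambda'$ on a fixed open neighborhood $G_3'$ of $G_3=\hat N\setminus\{r_1<R+T+1\}$. We take $\Lambda'>C(G_3,G_3')$.

(iii) Fix $\ep\in(0,1]$ so small that
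$$\ep^2LC_2\sup_{N_0}\Theta^2\le\varrho,\qquad\int_{\spt\phi}\left(\sqrt{1+\Theta^2(\ep^2+|D\phi|^2)}-1\right)\le\varrho^2 .$$

(iv) Apply Lemma \ref{tent} with $K=\spt\phi\setminus O$. We take $\Si'$ and $d_0$ so small that $\tphi=1$ on $E(\cT)$, and that $E(x,t)\in G_1$ whenever $x\in O$ and $|t|\le d_0$. Then
\begin{equation}\label{nine}
\int_\cT\big(|D\Psi|_\Pi-\varrho\big)_+\mu\le9\varrho .
\end{equation}
Fix $\delta\in(0,\frac18]$ with $\delta\int_\cT|D\mu|_\Pi\le\varrho$, and define
$$m(x,z)=\sum_{P\in\cT,\ E(P)=x}\mu(P)\,\chi\Big(\frac{\Psi(P)-z}{\delta}\Big).$$
This function is smooth, since $E$ is a local diffeomorphism on $\cT$ and $\mu$ has compact support. It is nonnegative and nonincreasing in $z$. It vanishes if $z\ge\frac12$ or $\tphi(x)\ne1$. Each sheet of $\Si$ contributes its own term, so self-intersections play no role.

(v) Let $d_S=\dist(\cdot,S)$. Consider the points $x\in\{r_1\le R+T+1\}\setminus G_2$ at which $d_S$ is positive and small. Their nearest points lie in a fixed compact part of $S\setminus\p S$. The distance $d$ to a sheet through a nearest point is smooth near $x$, with $d\ge d_S$ and $d(x)=d_S(x)$. By \eqref{lap} it satisfies the hypotheses of Lemma \ref{JS} with a uniform constant. So there are $0<d_1<\dist(K_1,S)$ and an increasing $\psi$, with $\psi(0)=0$ and $\psi(d_1)=1$, such that $\M(\psi(d))<0$ at each such $x$ with $d_S(x)\le d_1$.

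Let $G_4=S\cap\{r_1\le R+T+1\}$, and take an open set $G_4\subset G_4'\Subset N_0\cap\{\psi(d_S)<s\}$. Choose $0\le\kappa\in C_c^\infty(N_0\cap\{\psi(d_S)<s\})$ with $s\kappa>C(G_4,G_4')$ on $G_4'$. Note that $\kappa=f^\infty_\la=0$ on $K_1$.

Now define, on $[0,L]\times\hat N\times\R$,
\begin{equation}\label{b}
b=-f^+_\la(1-z)-m(x,z)+(f^-_\la+\kappa)z+f^\infty_\la\,\chi\Big(\frac{2z}s-1\Big)+\alpha(z-\tphi).
\end{equation}
Lemma \ref{exist} gives solutions $0\le v_\la\le1$ of \eqref{eq}, with $w=\p_\la v\ge0$. At $z=v$, every term of \eqref{b} is nonnegative outside $K_1$.

\medskip
\emph{Step 3. Pointwise bounds.}
On $G_1'\cap\{v<\frac12\}$ we have $b\le-\frac12f_\la^++\frac\tau4$. The sets $G_2',G_3',G_4'$ miss the supports of $f_\la^+$ and $\tphi$, so $b>C(G_i,G_i')$ on $G_i'\cap\{v>s\}$ for $i=2,3,4$. By \eqref{Lambda} and Lemma \ref{ball}, applied to $-v$ and to $v$,
\begin{equation}\label{G}
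v\ge\tfrac12\ \text{ on }G_1,\qquad v\le s\ \text{ on }G_2\cup G_3\cup G_4 .
\end{equation}

Suppose that $v-s-\psi(d_S)$ has a positive maximum on $\{d_S\le d_1,\ r_1\le R+T+1\}$. By \eqref{G}, the maximum point lies outside $G_2\cup G_3$ and satisfies $0<d_S<d_1$. It is then a local maximum of $v-\psi(d)$, so $b=\M v<0$ there. This is impossible outside $K_1$. Together with \eqref{G}, this proves
\begin{equation}\label{kappa}
v\le2s\qquad\text{on }\spt\kappa .
\end{equation}

Next we claim that
\begin{equation}\label{obst}
v\circ E\ge\Psi-\delta\qquad\text{on }\cT\cup\{x\in\spt\phi,\ |t|\le d_0\}.
\end{equation}
By Lemma \ref{tent}(a), it suffices to consider the second set, which is compact. Suppose that $\Psi-\delta-v\circ E$ has a positive maximum on it, at $P=(x,t)$. Then $\phi(x)>0$ and $|t|<d_0$, and $x\notin O$ by \eqref{G}. So $P\in\mathcal K$ is an interior maximum, and $\M v\ge\M\Psi\ge-\mu(P)$ at $E(P)$. On the other hand, at $E(P)$ we have $m\ge\mu(P)$, $\tphi=1$ and $f^-=\kappa=f^\infty=0$. Hence $b\le-\mu(P)+\alpha(v-1)<-\mu(P)$, a contradiction.

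Finally, suppose that $\xi-v\circ E$ has a positive maximum on $\mathcal B$. At the maximum point $\xi>0$. Also $x\notin O$ by \eqref{G}, and $t\ne0$ because \eqref{obst} gives $v\ge\frac14$ on $\overline\Om$. Then \eqref{lens} gives $\M v\ge\tau/2$, whereas $b\le\tau/8+\alpha\le\tau/4$ on $E(\mathcal B)$. Thus $v\circ E\ge\xi$ on $\mathcal B$. In particular,
\begin{equation}\label{start}
v_0\ge3s\qquad\text{on }U .
\end{equation}

\medskip
\emph{Step 4. Integral bounds.}
Multiply \eqref{eq} by $v-\tphi$ and integrate over $\hat N$. The functions $f^-,\kappa,f^\infty$ vanish on $\spt\tphi$, and $m\,(v-\tphi)\le0$. Hence
\begin{equation}\label{energy}
\int\frac{|Dv|^2}W+\alpha\int(v-\tphi)^2\le C_2 .
\end{equation}
Next multiply \eqref{eq} by $\eta\,\chi(4v/s-1)$. This function vanishes on $K_1$, and it equals $1$ where $f^\infty_\la\chi(2v/s-1)\ne0$. Using $\lan Y,Dv\ran\ge0$, $|Y|\le1$ and \eqref{energy}, we get
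\begin{equation}\label{far}
\int f^\infty_\la\chi\Big(\frac{2v}s-1\Big)\le\int_{\{v>s/4\}}|D\eta|\le\frac{\alpha s^2}{16C_2}\vol\big(\{v>s/4\}\setminus K_1\big)\le1 .
\end{equation}
Since $\hat N$ is closed, $\int b(\la,x,v_\la)=0$ for every $\la$. We subtract these identities for $\la=0$ and $\la=L$. With $v_0\le v_L$ and \eqref{far}, this yields
\begin{equation}\label{flux}
\int\big(m(x,v_0)-m(x,v_L)\big)\le\int(f^+_L+f^-_0)+1=C_0 .
\end{equation}
The point of \eqref{flux} is that $C_0$ does not depend on $\phi$.

On $\cT$, write $\chi_\la=\chi\big((\Psi-v_\la\circ E)/\delta\big)$ and $\mu_*=\mu(\chi_0-\chi_L)$. Then $0\le\mu_*\le\mu$, and $\int_\cT\mu_*\le C_0$ by \eqref{flux}. By \eqref{obst}, $\chi_\la\ne0$ only when $\Psi-\delta\le v_\la\circ E<\Psi$. Since $v_\la$ is monotone in $\la$, it follows that $\int_0^L\chi_\la\,(w\circ E)\,d\la\le\delta$. Differentiating $m$ in $x$ and using \eqref{nine}, we obtain
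\begin{equation}\label{merr}
\begin{aligned}
\int_0^L\!\!\int|D_xm|_\Pi\,w&\le\int_\cT\int_0^L\Big(|D\mu|_\Pi\,\chi_\la\,(w\circ E)-\mu|D\Psi|_\Pi\,\p_\la\chi_\la\Big)d\la\\
&\le\delta\int_\cT|D\mu|_\Pi+\int_\cT|D\Psi|_\Pi\,\mu_*\\
&\le\varrho+\varrho\int_\cT\mu_*+\int_\cT\big(|D\Psi|_\Pi-\varrho\big)_+\mu\le(C_0+10)\varrho .
\end{aligned}
\end{equation}

\medskip
\emph{Step 5. The contradiction.}
Let $\zeta=(v-2s)_+$. By \eqref{G} and \eqref{kappa}, it has compact support in $N_0$ and vanishes on $S\cap N_0$ and on $\spt\kappa$. By \eqref{forces} and (ii), the function
$$q=-b_\la=(\p_\la f^+_\la)(1-v)-(\p_\la f^-_\la)v-(\p_\la f^\infty_\la)\chi(2v/s-1)$$
satisfies $|D_xb|_\Pi\le q+F$ on $\{\zeta>0\}$, with $F=\alpha|D\tphi|_\Pi+|D_xm|_\Pi$. Moreover
$$|Dv|_\Pi^2\lan AD\zeta,D\zeta\ran\le\Theta^2|Dv|^2\,\frac{\ep^2|Dv|^2}{W^3}\le\ep^2\Theta^2\frac{|Dv|^2}{W}.$$
We integrate \eqref{speedest} over $\la\in[0,L]$. By (i), (iii), \eqref{energy}, \eqref{merr} and $\int_0^Lw\,d\la\le1$,
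\begin{equation}\label{upper}
4(1-\beta)\int_0^L\!\!\int\zeta^2q\,\big(\beta|Dv|_\Pi-w\big)_+\le(C_0+12)\varrho .
\end{equation}

Now let $x\in U$. Along the curve $\la\mapsto(\la,\Phi_\la x)$ we have $q\ge c_1v\ge c_1\zeta$. Since $Z$ is subunit,
$$\frac d{d\la}\zeta^4=4\zeta^3(w+\beta Zv)\ge-\frac4{c_1}\,\zeta^2q\,\big(\beta|Dv|_\Pi-w\big)_+ .$$
By \eqref{start}, $\zeta\ge s$ at $\la=0$. By \eqref{flow}, $\zeta=0$ at some time $\la\le L$. Integrating up to that time, and then over $x\in U$, we find
$$c_1c_2\,s^4\vol(U)\le4\int_0^L\!\!\int\zeta^2q\,\big(\beta|Dv|_\Pi-w\big)_+ .$$
Together with \eqref{upper}, this contradicts \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $x\ne x'$ be points of $\Si$, and let $B_\rho\subset\Si$ be a small intrinsic open ball about $x$. Part (1) applies to $\Si\setminus B_\rho$ and gives $d_\Pi(x',S)\ge d_\Pi(\p B_\rho,S)$. Let $\rho\to0$. By lower semicontinuity, $d_\Pi(x',S)\ge d_\Pi(x,S)$. Exchanging $x$ and $x'$ finishes the proof.
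\end{proof}

\begin{remark}\label{sharp}
The geometry of $S$ was used only through the existence of a sheet at $y$, and through the inequality $\Delta d\le Cd$ in {\rm(v)}. Both hold when $S$ is the closure of a smooth domain whose complement is mean convex. So Theorem \ref{main} holds for such $S$ too, with $\p S$ read as the empty set. In this form its hypothesis is necessary for slices. Indeed, if $P$ is not $M$-parabolic, Theorem 1.1(4) of \cite{D} gives a nonconstant bounded entire graph in $P\times\R$ whose mean curvature has one sign. After a reflection its subgraph is mean convex. The vertical distance from a lower slice to its epigraph is not constant.
\end{remark}

\section{Half-space and Frankel properties}

\begin{proof}[Proof of Corollary \ref{killing} and Theorem \ref{product}]
By Theorem \ref{main}(2), $d_\Pi(\cdot,S)$ equals a constant $\ell$ on $\Si$. It is finite because some orbit meets both hypersurfaces. So each point of $\Si$ is mapped into $S$ by $\Phi^X_\ell$ or by $\Phi^X_{-\ell}$. Cover $S$ by countably many compact sheets. By Baire's theorem, for one value $t\in\{\ell,-\ell\}$ an open piece of $\Phi^X_t(\Si)$ lies in a sheet of $S$.

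Consider the set of points of $\Si$ at which the germ of $\Phi^X_t(\Si)$ agrees with the germ of a sheet of $S$. It is open and nonempty. It is closed by the properness of $S$ and unique continuation for minimal hypersurfaces. Hence $\Phi^X_t(\Si)\subset S$. The same argument gives the reverse inclusion. Theorem \ref{product} is the case $N=Q\times\R$, $X=\p_t$, in which $\Theta\equiv1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frankel}]
Apply Theorem \ref{main}(2) with $\mathcal V=TN$. It shows that $\ell=\dist(\Si,S)$ is attained, and hence positive. The rest is the argument of Kasue \cite{K}.

Since $\Ric\ge0$, the distance functions $d_\Si$ and $d_S$ are superharmonic in the barrier sense on $N\setminus(\Si\cup S)$. Let $G$ be the component of this set which contains the interior of a shortest geodesic from $\Si$ to $S$. The sum $d_\Si+d_S$ attains its minimum $\ell$ in $G$, so it is constant on $G$. Thus $d_\Si$ is harmonic on $G$, and $Dd_\Si$ is parallel there by Bochner's formula. Each point of $G$ lies on a geodesic of length $\ell$ from $\Si$ to $S$, whose interior is an integral curve of $Dd_\Si$ in $G$. Therefore $G$ is isometric to $\Gamma\times(0,\ell)$, where $\Gamma=G\cap\{d_\Si=\ell/2\}$ is closed in $N$ and hence complete.

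The endpoints of these geodesics define two proper totally geodesic immersions of $\Gamma$, with images in $\Si$ and in $S$. A sheet of $\Si$ through a point of the first image misses $G$. So it lies on one side of a sheet of that image, and the two agree locally by the strong maximum principle. Since $\Si$ is connected, it equals the first image. In the same way, $S$ equals the second image.
\end{proof}

\section{Appendix: two barriers}

\begin{lemma}\label{ball}
Let $G$ be a compact subset of an open set $G'$ in a Riemannian manifold. There is a constant $C(G,G')>0$, independent of $\ep$, with the following property. If $v\in C^2(G')$, $s\in\R$ and $\M v>C(G,G')$ on $\{v>s\}$, then $v\le s$ on $G$.
\end{lemma}

\begin{proof}
Fix $\rho$, smaller than the injectivity radius on $G$, such that $\overline B_\rho(x)\subset G'$ for all $x\in G$. On $B_\rho(x)$ put $d=\dist(x,\cdot)$ and $g(d)=-\log(1-d^2/\rho^2)\ge0$. Then
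$$\M(\ep g)=\frac{g''}{(1+g'^2)^{3/2}}+\frac{g'\Delta d}{(1+g'^2)^{1/2}}$$
is bounded above by a constant $C(G,G')$ independent of $x$ and $\ep$. The function $v-\ep g$ attains its maximum inside $B_\rho(x)$. At that point $\M v\le C(G,G')$, so $v\le s$ there. Hence $v(x)\le\max(v-\ep g)\le s$.
\end{proof}

\begin{lemma}\label{JS}
Let $\ep\in(0,1]$ and $C_*\ge1$. There are arbitrarily small $d_0>0$, and for each of them a smooth increasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$ and $\psi(d_0)=1$, with the following property. Let $d$ and $\phi$ be smooth near a point $x$ of an $(n+1)$-manifold, with $|Dd|\equiv1$. Suppose that at $x$
$$0\le d\le d_0,\qquad\Delta d\le C_*d,\qquad|D^2d|+|D\phi|+|D^2\phi|\le C_* .$$
Then $\M(\phi+\psi(d))<0$ at $x$.
\end{lemma}

\begin{proof}
Take $\psi(t)=B^{-1}\log(1+jt)$ and $d_0=(e^B-1)/j$, where $B\ge1$ and $j\ge Be^B$. At $x$, the number $p=\psi'(d)$ satisfies $p\ge1$, $pd\le1$ and $\psi''=-Bp^2$. For $v=\phi+\psi(d)$ we have
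$$D^2v=D^2\phi+pD^2d+\psi''Dd\otimes Dd,\qquad D^2d(Dd,\cdot)=0 .$$
So, with constants depending only on $n$ and $C_*$,
\begin{align*}
W^3\M v&=W^2\Delta v-D^2v(Dv,Dv)\\
&\le Cp^2+p\big(W^2\Delta d-D^2d(D\phi,D\phi)\big)+\psi''\big(W^2-\lan Dv,Dd\ran^2\big)\le(C'-B\ep^2)p^2 .
\end{align*}
Choose $B>C'/\ep^2$, and then $j$ large.
\end{proof}

\end{document}
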